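# SLE loop measures and closed flow lines of the Gaussian free field

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $\kappa\in(0,4)$, we identify the intensity measure of the closed flow lines of the Gaussian free field. In an annulus it is the SLE$_\kappa$ loop measure weighted by an explicit function of the moduli on the two sides of the loop. For the whole-plane field with the critical conical singularity $\alpha=-\chi$, it is the SLE$_\kappa$ loop measure weighted by an exponential of the electrical thickness. Given a closed flow line, the field is a free field with flow line boundary conditions. This extends the coupling of SLE with the free field from curves to loops.

**Contents.** 1 Introduction. 2 Preliminary. 3 Closed Flow Lines. 4 The Intensity of Closed Flow Lines.

## 1 Introduction

Schramm's SLE$_\kappa$ curves [Sch] describe the scaling limits of interfaces in critical planar lattice models. Much of what is known about them comes from their coupling with the Gaussian free field (GFF). For $\kappa\in(0,4)$ and $\chi=\frac2{\sqrt\kappa}-\frac{\sqrt\kappa}2$, a GFF $h$ determines flow lines of the formal vector field $e^{ih/\chi}$. Those started on the boundary are variants of chordal SLE$_\kappa$ ([Dub], [MS1]).

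Miller and Sheffield [MS4] also constructed flow lines from interior points. They showed that if $h$ is a whole-plane GFF and $\alpha>-\chi$, then the flow line of $h-\alpha\arg z$ from $0$ is a whole-plane SLE$_\kappa(\rho)$ with $\rho=2-\kappa+(4-\kappa)\alpha/\chi$. The critical value $\alpha=-\chi$, or $\rho=-2$, is not covered. It corresponds to a flat cylinder, on which a flow line can go once around, meet itself with no change of height, and close up.

Loop versions of SLE were developed separately. Kontsevich and Suhov [KS] conjectured that for each central charge $c\le1$ there is an essentially unique measure on simple loops with conformal restriction. It was constructed for $\kappa=8/3$ in [Wer], for $\kappa=2$ in [BD], for $\kappa\in(8/3,4]$ in [KW], and in general by Zhan [Zha]. Uniqueness was proved by Baverez and Jego [BJ]. The SLE loop measure also arises from conformal welding ([AHS], [ACSW]).

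It is natural to ask whether SLE loops are flow lines of the GFF, as the other versions of SLE are. For $\kappa=4$, where flow lines become level lines, the loops of CLE$_4$ are level loops of the GFF (Miller and Sheffield; see [ASW], and [ALS] for annuli). For loops of finite Loewner energy there is a deterministic flow line identity [VW]. The couplings in multiply connected domains of [HBB], [IK] and [AB] concern curves that start on the boundary. To our knowledge, no coupling of the loop measure with the GFF was known for any $\kappa<4$. One difficulty is that a closed flow line has no starting point, and so no Loewner equation. It is also not a local set of the field.

We answer the question for all $\kappa\in(0,4)$. Let $h$ be a whole-plane GFF modulo $2\pi\chi$, and let $\mu$ be the SLE$_\kappa$ loop measure on loops around $0$. Theorem 4.5 shows that, for $F\ge0$,
$$\mathbb E\Big[\sum_\eta F(\eta)\Big]=C\int F(\eta)\,e^{-\chi^2\vartheta(\eta)/2}\,\mu(d\eta).\tag{1.1}$$
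The sum is over the counterclockwise closed flow lines of $h+\chi\arg z$ around $0$, and $\vartheta$ is the electrical thickness. Theorem 4.1 gives the corresponding formula in an annulus, and Corollary 4.4 extends it to any number of disjoint loops. In each case the conditional law of the field given a loop is a GFF with flow line boundary conditions. In particular, an explicit reweighting of $\mu$ is the intensity of a random family of loops even for $\kappa\le8/3$, where there is no conformal loop ensemble.

In Section 3 we define closed flow lines, prove that their intensity is locally finite and nonzero, and derive a Markov property. In Section 4 we compare the intensities in two nested annuli. After division by an explicit weight, they satisfy conformal restriction with central charge $1-6\chi^2$, and the theorem of [BJ] identifies them. The computation that turns winding boundary data into this central charge follows Dubédat's treatment of chordal SLE [Dub]. Assembling a loop measure from measures in annuli is the approach of [BD].

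The next section collects the background. The main symbols are introduced as follows.

- Section 2.1: $\mathcal C$, $\tau(A)$, $\varphi_A$, $A^\pm_\eta$, $f_A^{a,b}$, $\mathfrak f^{a,b}_{A,\eta}$.
- Section 2.2: $\Lambda_D$, $\Lambda^*$, $\mu$, $\mu_D$, $\mathsf D(\tau)$.
- Sections 2.3 and 2.4: $h^O$, $\mathrm H_O$, $P_A^{a,b}$, $\gamma_{q,B}$.
- Sections 3 and 4: $\mathcal M$, $I_A^{a,b}$, $Z$, $W_A^{a,b}$, $\vartheta$.

## 2 Preliminary

Throughout, $\kappa\in(0,4)$ and
$$\chi=\frac2{\sqrt\kappa}-\frac{\sqrt\kappa}2,\qquad \lambda'=\frac{\pi\sqrt\kappa}4,\qquad c=1-6\chi^2 .$$
We write $(f,g)_\nabla=\frac1{2\pi}\int\nabla f\cdot\nabla g$, and $\|\cdot\|$ for the associated norm.

### 2.1 Annuli and winding

We work on the cylinder $\mathcal C=\mathbb C/2\pi i\mathbb Z$, identified with $\mathbb C\setminus\{0\}$ by $z=e^w$. A *loop* is a Jordan curve in $\mathcal C$ that separates the two ends. We orient it upward, which is counterclockwise in $z$.

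An *annulus* is the open region between two disjoint loops. It is *analytic* if both loops are analytic. Conformal maps between annuli are always assumed to send the left boundary to the left boundary. Each annulus $A$ has a conformal map $\varphi_A$ onto a straight annulus $\{0<\operatorname{Re}w<\tau(A)\}$. A loop $\eta\subset A$ cuts $A$ into a left annulus $A^-_\eta$ and a right annulus $A^+_\eta$.

A conformal map $\varphi$ between annuli lifts to a map that commutes with $w\mapsto w+2\pi i$. The quotient $\frac{\varphi(v)-\varphi(w)}{v-w}$ has no zeros, and it equals $1$ when $v=w+2\pi i$. We take the continuous branch of its argument that vanishes at these pairs, and define $\arg\varphi'$ as its value on the diagonal. This branch obeys the chain rule. It vanishes on any vertical boundary circle that is mapped to a vertical circle.

For $a,b\in\mathbb R$, define the harmonic functions
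$$f_A^{a,b}=a+\frac{b-a}{\tau(A)}\operatorname{Re}\varphi_A-\chi\arg\varphi_A',\qquad 
\mathfrak f^{a,b}_{A,\eta}=\begin{cases}f^{a,-\lambda'}_{A^-_\eta}&\text{on }A^-_\eta,\\ f^{\lambda',b}_{A^+_\eta}&\text{on }A^+_\eta.\end{cases}\tag{2.1}$$
The chain rule and Schwarz reflection give two facts. First, $\mathfrak f^{a,b}_{A,\eta}-f^{a,b}_A$ vanishes on $\partial A$. Second, if $\eta\subset A'\subset A$, then $\mathfrak f^{a',b'}_{A',\eta}-\mathfrak f^{a,b}_{A,\eta}$ vanishes on $\eta$ and has finite Dirichlet energy near $\eta$.

Let $J$ be an oriented simple arc in the plane. A *winding* along $J$ is a continuous branch $\Theta(x,y)$ of $\arg(y-x)$, for $x$ before $y$ on $J$. Let $\psi$ be a conformal map from a one-sided neighborhood of $J$ that sends $J$ to an upward vertical segment. A branch of $\arg\psi'$ is *adapted* to $\Theta$ if the corresponding branch of $\arg\frac{\psi(y)-\psi(x)}{y-x}$ equals $\frac\pi2-\Theta(x,y)$ on $J$.

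The lift of a loop $\eta$ has a canonical winding, fixed by $\Theta(x,x+2\pi i)=\frac\pi2$. Both branches $\arg\varphi'_{A^\pm_\eta}$ are adapted to it.

### 2.2 Loop measures

Let $\Lambda_D(K_1,K_2)$ be the mass, under the Brownian loop measure of [LW], of the loops in $D$ that meet both $K_1$ and $K_2$. It is conformally invariant. Let $\Lambda^*$ be its normalized version on the Riemann sphere [FL]. Complements below are taken in the sphere. For $\eta\subset D'\subset D$,
$$\Lambda^*(\eta,D'^c)=\Lambda^*(\eta,D^c)+\Lambda_D(\eta,D\setminus D').\tag{2.2}$$

If $U$ is a compact annulus in an annulus $A$, then for all loops $\eta\subset U$,
$$0\le\Lambda^*(U,A^c)-\Lambda^*(\eta,A^c)\le\varepsilon(U,A)<\infty,\qquad \varepsilon(U,A)\to0\ \text{ as }A\uparrow\mathcal C.\tag{2.3}$$
Indeed, the difference is the mass of the Brownian loops that meet $U$ and $A^c$ and avoid $\eta$. Such a loop stays on one side of $\eta$, so it lies in one of two fixed half-cylinders containing $U$. In a half-cylinder, the mass of loops meeting $U$ and $A^c$ is finite, and it decreases to $0$.

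Let $\mu$ be the SLE$_\kappa$ loop measure of [Zha], restricted to curves that surround $0$. For a domain $D$, put
$$\mu_D(d\eta)=\mathbf 1_{\eta\subset D}\,e^{\frac c2\Lambda^*(\eta,D^c)}\,\mu(d\eta).\tag{2.4}$$
The measures $\mu_A$ are invariant under conformal maps between annuli [Zha, Theorem 5.1].

**Proposition 2.1** ([BJ, Section 1.2]). *Let $m$ be a nonzero, locally finite Borel measure on the Jordan curves in $\mathbb C$ that surround $0$, with the Hausdorff topology. Define $m_D$ as in (2.4). Suppose that every conformal map between simply connected domains $D_1,D_2\subsetneq\mathbb C$ containing $0$ carries $m_{D_1}$ to $m_{D_2}$, on the curves that surround $0$ both before and after the map. Then $m$ is a constant multiple of $\mu$.*

For an analytic annulus $A$, let $\det A$ be the zeta-regularized determinant of the Dirichlet Laplacian in the flat metric of $\mathcal C$. Let $A$, $A'$ and $\eta$ be analytic, with $\eta\subset A'$ and $\overline{A'}\subset A$. By [Dub, Section 2],
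$$\Lambda_A(\eta,A\setminus A')=\log\frac{\det A^-_\eta\,\det A^+_\eta}{\det A}-\log\frac{\det A'^-_\eta\,\det A'^+_\eta}{\det A'}.\tag{2.5}$$

A straight annulus of length $\tau$ has determinant $\mathsf D(\tau)/\pi$, where
$$\mathsf D(\tau)=\tau e^{-\tau/6}\prod_{n\ge1}(1-e^{-2n\tau})^2 .$$
Apply the Polyakov–Alvarez formula [OPS] with the conformal factor $\log|(\varphi_A^{-1})'|$. The straight annulus is flat with geodesic boundary and the factor is harmonic, so only the Dirichlet term remains. Conjugate harmonic functions have equal energy, so
$$\log\det A=\log\frac{\mathsf D(\tau(A))}\pi-\frac16\|\arg\varphi_A'\|^2.\tag{2.6}$$

### 2.3 Gaussian free field

The zero-boundary GFF in an open set $O$ is the standard Gaussian of $H_0^1(O)$. We write $P_A^{a,b}$ for the law of $f_A^{a,b}$ plus a zero-boundary GFF in the annulus $A$.

A *field* means a GFF plus a harmonic function, or a whole-plane GFF modulo $2\pi\chi$ plus a harmonic function. On a relatively compact Jordan domain, any two fields have equivalent laws modulo $2\pi\chi$. The densities are in $L^p$ for some $p>1$.

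We need a pathwise form of the Markov decomposition. Fix a countable family of test functions such that, for every open $O$, those supported in $O$ are dense in $C_c^\infty(O)$. Gram–Schmidt turns these into an orthonormal basis $(e_j^O)$ of $H^1_0(O)$. For a distribution $h$, put
$$h^O=\sum_j(h,e^O_j)_\nabla\, e^O_j,\qquad \mathrm H_Oh=h|_O-h^O,$$
whenever the series converges. Then $\mathrm H_Oh$ is harmonic, and it depends only on $O$ and $h|_O$. If $u$ is harmonic, then $\mathrm H_O(h+u)=\mathrm H_Oh+u$. For a GFF, $\mathrm H_Oh$ is the usual harmonic extension into $O$.

**Lemma 2.2.** *Let $g$ be a zero-boundary GFF in $O$, where $\partial O$ is a finite union of nontrivial continua. Let $V$ be open. Almost surely, $\mathrm H_{O\cap V}\,g$ tends to $0$ at every point of $V\cap\partial O$.*

*Proof.* The variance at $w$ is the value at $(w,w)$ of the difference of the Green's functions $G_O-G_{O\cap V}$. By the Beurling estimate it is $O(d^{1/2})$, locally uniformly in $V$, where $d=\operatorname{dist}(w,\partial O)$. By harmonicity, the supremum over a Whitney square of size $d$ has $p$-th moment $O(d^{p/4})$. There are $O(d^{-2})$ such squares, so we may sum over all of them when $p>8$. ∎

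The next lemma is a form of the absolute continuity computation in [Dub, Section 4].

**Lemma 2.3.** *Let $\Omega$ be an annulus or a disjoint union of two annuli. Let $K,S\subset\Omega$ be relatively closed sets at positive distance, whose relative boundaries are finite unions of analytic loops. Let $f$ be harmonic in $\Omega$. Let $f'$ be harmonic in $\Omega\setminus K$, with $f'-f\in H_0^1(\Omega)$.*

*Let $P$ be the law of $f$ plus a zero-boundary GFF in $\Omega$. Let $P'$ be the law of $f'$ plus a zero-boundary GFF in $\Omega\setminus K$. On the $\sigma$-algebra generated by the field on $S$,*
$$\frac{dP'}{dP}=\exp\Big(\frac12\Lambda_\Omega(S,K)+\frac12\|f'-f\|^2-\frac12\mathcal E(h)\Big).$$
*Here $\mathcal E(h)$ is the least value of $\|v\|^2$ over $v\in H_0^1(\Omega\setminus S)$ with $v=f'-\mathrm H_{\Omega\setminus S}h$ on $K$.*

*Proof.* Let $\mathcal H_K$ and $\mathcal H_S$ be the orthogonal complements of $H^1_0(\Omega\setminus K)$ and $H_0^1(\Omega\setminus S)$ in $H_0^1(\Omega)$. Choose orthonormal bases $(u_j)$ of $\mathcal H_K$ and $(s_j)$ of $\mathcal H_S$ with $(u_i,s_j)_\nabla=\rho_j\delta_{ij}$.

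The numbers $\rho_j^2$ are the eigenvalues of the operator that takes the harmonic extension from $K$ to $S$ and back. This operator is trace class. By [Dub, Section 2], $\prod_j(1-\rho_j^2)=e^{-\Lambda_\Omega(S,K)}$.

Put $y_j=(f'-f,u_j)_\nabla$ and $X_j=(h-f,s_j)_\nabla$. The $X_j$ generate the field on $S$. They are independent, with law $N(0,1)$ under $P$ and law $N(\rho_jy_j,1-\rho_j^2)$ under $P'$. The density is therefore
$$\prod_j(1-\rho_j^2)^{-1/2}\exp\Big(\frac{y_j^2}2-\frac{(y_j-\rho_jX_j)^2}{2(1-\rho_j^2)}\Big).$$

We have $\sum y_j^2=\|f'-f\|^2$. The function $\sum(y_j-\rho_jX_j)u_j$ equals $f'-\mathrm H_{\Omega\setminus S}h$ on $K$. Among the vectors orthogonal to $\mathcal H_S$ with this projection on $\mathcal H_K$, the least squared norm is $\sum(y_j-\rho_jX_j)^2/(1-\rho_j^2)$. This is $\mathcal E(h)$. ∎

### 2.4 Flow lines

We use the following results of [MS4]. They pass to every field by local absolute continuity. Our convention is that flow lines go upward where $h=0$.

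**(F1)** [MS4, Theorems 1.1 and 1.2]. Let $B$ be a Jordan domain in $\mathcal C$ and $q\in B$. The flow line $\gamma_{q,B}$ from $q$, stopped on leaving $B$, is a continuous curve. It is determined by $h$ modulo $2\pi\chi$ on any neighborhood of $\overline B$. Flow lines from $q$ in different domains agree until one of them stops. A conformal map $\varphi$ sends flow lines of $h$ to flow lines of $h\circ\varphi^{-1}-\chi\arg(\varphi^{-1})'$.

**(F2)** [MS4, Theorem 1.1]. Let $B'\supset\overline B$ be a larger Jordan domain. Given $\gamma=\gamma_{q,B}$, the field in $B'\setminus\gamma$ is a zero-boundary GFF plus a harmonic function $\mathfrak h_\gamma$ with flow line boundary conditions.

Explicitly, every open subarc $J$ free of double points of $\gamma$ carries a winding $\Theta$ with the following property. For maps $\psi$ as in Section 2.1, with branches adapted to $\Theta$, the function $\mathfrak h_\gamma+\chi\arg\psi'$ tends to $-\lambda'$ on the left side of $J$ and to $\lambda'$ on the right side.

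**(F3)** [MS4, Theorems 1.7 and 1.9]. Two flow lines that meet with height difference zero, that is, with matching windings, merge and stay together. In particular, two flow lines that traverse a common arc in the same direction coincide from then on.

**(F4)** [MS4, Lemmas 3.8 and 3.9]. Suppose finitely many flow lines have been run up to stopping times, and the tip of one of them, $\gamma$, is not a multiple point of their union. Let $\xi$ be a simple path from this tip that avoids the curves. With positive conditional probability, $\gamma$ follows $\xi$ to any prescribed accuracy.

If instead $\xi$ ends on one of the curves with height difference zero, then with positive conditional probability $\gamma$ follows $\xi$ and merges into that curve. A flow line touches its past only by circling its starting point, so $\gamma$ is simple in a thin tube around $\xi$.

We also need to know that flow lines merge quickly.

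**Lemma 2.4.** *Let $h$ be a whole-plane GFF modulo $2\pi\chi$, let $Q\subset\mathbb C$ be countable and dense, and let $R>0$. Write $\gamma_q$ for the flow line from $q$. Outside an event of probability $O(\delta^p)$ for every $p$, the following holds.*

*For all $q\in Q$ and $s>0$ with $|\gamma_q(s)|\le R$, there is a disc of radius $\delta$ such that, for each $x\in Q$ in this disc, $\gamma_x$ merges into $\gamma_q$ at a point $\gamma_q(t)$ with $t\ge s$. Moreover, $\gamma_q[s,t]$ and the part of $\gamma_x$ before merging lie in $B(\gamma_q(s),2\sqrt\delta)$.*

*Proof.* Let $\eta'$ be the space-filling SLE$_{16/\kappa}$ that traces the contour of the tree of flow lines [MS4]. When it visits $x\in Q$, the left boundary of its past is $\gamma_x$.

After visiting $q$, the curve $\eta'$ runs along $\gamma_q$. Let $u_0$ be a time at which the left boundary of its past is $\gamma_q[s,\infty)$. At a later time $u$, this boundary consists of a path in $\eta'[u_0,u]$ followed by $\gamma_q[t,\infty)$, where $\gamma_q[s,t]\subset\eta'[u_0,u]$.

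Run $\eta'$ from $u_0$ until the new part has diameter $\sqrt\delta$. By [GHM, Proposition 3.4 and Remark 3.9], outside an event of probability $O(\delta^p)$, every segment of $\eta'$ in $B(0,R+1)$ with diameter at least $\sqrt\delta$ contains a disc of radius $\delta$. This disc has the required property. ∎

Letting $\delta\to0$ and using absolute continuity, we obtain the following.

**Corollary 2.5.** *Let $\gamma$ be a flow line of a field, and let $Q$ be countable and dense. Almost surely, for every nontrivial subarc of $\gamma$ and every $\varepsilon>0$, the flow line from some point of $Q$ merges into this subarc before reaching diameter $\varepsilon$.*

## 3 Closed Flow Lines

### 3.1 Definition and finiteness

Let $h$ be a field on $A$, where $A$ is an annulus or $\mathcal C$. A *rational flow line* is a curve $\gamma_{q,B}$, where $q$ is a rational point and $B$ is a disc with rational center, rational radius less than $1$, and closure in $A$.

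**Definition 3.1.** A loop $\eta\subset A$ is a *closed flow line* if every point of $\eta$ is interior to a subarc of $\eta$ that is traversed, in the direction of $\eta$, by a rational flow line.

By compactness, a closed flow line is a finite union of arcs of rational flow lines between rational times. The closed flow lines can therefore be enumerated measurably. By (F3), a flow line that joins a closed flow line follows it until it is stopped. For the same reason, two closed flow lines that share an arc are equal.

**Lemma 3.2.** *Almost surely, the following holds for every closed flow line $\eta$, every $x\in\eta$ and every $\varepsilon>0$. There are a rational flow line $\gamma=\gamma_{q,B}$ with $B\subset B(x,\varepsilon)$ and a rational disc $V\ni x$ with $\overline V\subset B$, such that $\gamma\cap V=\eta\cap V$ and $\gamma$ has no double point in $V$.*

*Consequently, the closed flow lines contained in an open set $O$ are determined by $h|_O$. They are also preserved by the change of coordinates in (F1).*

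*Proof.* Let $J\subset\eta$ be an arc of a flow line with $x$ in its interior. Take a rational disc $B\subset B(x,\varepsilon)$ around $x$, so small that the component $J_0$ of $\eta\cap B$ containing $x$ lies in $J$.

By Corollary 2.5, the flow line from some rational point $q$ merges into $J_0$ before $x$, along a path that stays in $B$ and away from $x$. Then $\gamma_{q,B}$ consists of this path followed by the rest of $J_0$. Any small enough $V$ works. Locality now follows from (F1).

The same argument applies when $J$ is an arc of a flow line from any deterministic point, in any Jordan domain. So Definition 3.1 does not depend on the choice of starting points and domains. This gives the conformal covariance. ∎

**Lemma 3.3.** *The number of closed flow lines that meet a compact subset of $A$ has finite moments of all orders.*

*Proof.* It suffices to count the closed flow lines that meet $B(x_0,r)$, where $3r<1$ and $B=B(x_0,3r)$ has closure in $A$.

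Let $\delta$ be dyadic with $2\sqrt\delta<r$. Let $E_\delta$ be the event that the conclusion of Lemma 2.4 holds for the flow lines $\gamma_{q,B}$ with $q$ rational, at all times when they are in $B(x_0,r)$. This event depends only on the field near $\overline B$. By Lemma 2.4 and Hölder's inequality, $\mathbb P[E_\delta^c]=O(\delta^p)$ for every $p$.

Let $\eta$ be a closed flow line that meets $B(x_0,r)$. By Lemma 3.2, some $\gamma_{q,B}$ joins $\eta$ in $B(x_0,r)$ and follows it until leaving $B$. On $E_\delta$, the flow line from some point of the grid $\delta\mathbb Z^2\cap B$ also joins $\eta$, because every disc of radius $\delta$ contains a grid point.

A given flow line joins at most one closed flow line. So on $E_\delta$ the count is $O(\delta^{-2})$, and the lemma follows. ∎

### 3.2 The Markov property

Let $A$ be an annulus and $P=P_A^{a,b}$. Define a measure on pairs $(h,\eta)$ by
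$$\mathcal M(dh,d\eta)=P(dh)\sum_{\eta_0}\delta_{\eta_0}(d\eta),$$
where the sum is over the closed flow lines of $h$.

**Proposition 3.4.** *Almost surely, every closed flow line $\eta$ has an integer level $k(\eta)$, determined by $\eta$ and the field in any neighborhood of $\eta$, with the following property. Under $\mathcal M$, given $\eta$ and $k(\eta)=k$, the field in $A\setminus\eta$ is a zero-boundary GFF plus*
$$2\pi\chi k+\mathfrak f_{A,\eta}^{\,a-2\pi\chi k,\;b-2\pi\chi k}.$$
*Levels are preserved by changes of coordinates between annuli. Adding $2\pi\chi$ to the field raises every level by one.*

*Proof.* Restrict $\mathcal M$ to loops in a compact annulus $U\subset A$. By Lemma 3.3 it is then a finite measure.

*Step 1.* As a function of $\eta$, the tuple $(e_1^{A\setminus\eta},\dots,e_n^{A\setminus\eta})$ takes countably many values. Fix one value $(e_1,\dots,e_n)$, and let $K$ be the union of the supports.

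Under $P$, the variables $(h,e_j)_\nabla$ are independent standard normals, and they are independent of $h|_{A\setminus K}$. The closed flow lines that give this value avoid $K$. By Lemma 3.2 they are determined by $h|_{A\setminus K}$.

Hence under $\mathcal M$ these variables are still independent standard normals given $\eta$. This remains true if we also condition on any quantity determined by $\eta$ and the field in every neighborhood of $\eta$. Since $n$ is arbitrary, $h^{A\setminus\eta}$ is conditionally a zero-boundary GFF. It remains to identify $\mathfrak h_\eta:=\mathrm H_{A\setminus\eta}h$.

*Step 2.* Let $x\in\eta$, and take $\gamma$ and $V$ from Lemma 3.2. Since $V\setminus\eta=V\setminus\gamma$,
$$\mathfrak h_\eta+\mathrm H_{V\setminus\eta}\,h^{A\setminus\eta}=\mathrm H_{V\setminus\eta}h=\mathrm H_{V\setminus\gamma}h=\mathfrak h_\gamma+\mathrm H_{V\setminus\gamma}\,h^{B'\setminus\gamma},\tag{3.1}$$
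with $B'$ as in (F2).

By Lemma 2.2, the second term on each side tends to $0$ on $\eta\cap V$. On the left we use Step 1, and on the right we use (F2). There are only countably many choices of $\gamma$ and $V$, so this holds for all of them at once.

Thus $\mathfrak h_\eta-\mathfrak h_\gamma$ tends to $0$ on $\eta\cap V$. Near $x$, the winding of $\gamma$ given by (F2) differs from the canonical winding of $\eta$ by $2\pi k(x)$ for some integer $k(x)$. It follows that
$$\mathfrak h_\eta+\chi\arg\varphi'_{A^\pm_\eta}\longrightarrow2\pi\chi k(x)\pm\lambda'\tag{3.2}$$
on the two sides of $\eta$ near $x$.

The function $k(x)$ is locally constant, so it is a constant $k(\eta)$. By (3.1) it can be read from $\mathrm H_{V\setminus\eta}h$ for arbitrarily small $V$. So Step 1 allows us to condition on it. The last two assertions of the proposition follow from (3.2) and the chain rule.

*Step 3.* Let $V$ be a neighborhood of $\partial A$ disjoint from $U$. By Lemma 2.2, $\mathrm H_{V\cap A}h$ differs from each of $f_A^{a,b}$ and $\mathfrak h_\eta$ by a function tending to $0$ on $\partial A$. Together with (3.2) and the maximum principle, this identifies $\mathfrak h_\eta$. ∎

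Let $I_A^{a,b}$ be the intensity of the closed flow lines of level $0$:
$$\int F\,dI_A^{a,b}=E_A^{a,b}\Big[\sum_{\eta:\,k(\eta)=0}F(\eta)\Big].$$
The intensity at level $k$ is then $I_A^{a-2\pi\chi k,\,b-2\pi\chi k}$. A conformal map from $A$ onto another annulus $\widetilde A$ carries $I_A^{a,b}$ to $I_{\widetilde A}^{a,b}$.

### 3.3 Existence

**Lemma 3.5.** *The measure $I_A^{a,b}$ is not zero.*

*Proof.* We may assume that $A$ is straight. Fix a thin corridor around a vertical circle in $A$. Take points $q_1,q_2$ just to the right of the corridor, with imaginary parts $0$ and $\pi$. Each step below takes place in a rectangle of height less than $2\pi$, and has positive conditional probability by (F4).

For $j=1,2$, run the flow line $\gamma_j$ from $q_j$ until it leaves a small disc. Steer it through some number of turns around $q_j$, then into the corridor, and then up the corridor for a distance $1$. Each extra turn changes its winding by $2\pi$. We choose the number of turns so that, on the vertical part, the winding in (F2) is close to $\pi/2$ on long chords.

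Next steer $\gamma_1$ further up the corridor and into the left side of the vertical part of $\gamma_2$. The guiding path makes no turn, so the windings match. Thus $\gamma_1$ merges into $\gamma_2$ at a point $x_2$. In the same way, steer $\gamma_2$ up the corridor until it merges into the vertical part of $\gamma_1$ at a point $x_1$.

The part of $\gamma_1$ from $x_1$ to $x_2$ and the part of $\gamma_2$ from $x_2$ to $x_1$ are simple and meet only at their ends. So they form a loop. By (F3), $\gamma_1$ continues along this loop past $x_2$, and $\gamma_2$ continues along it past $x_1$. By the proof of Lemma 3.2, the loop is a closed flow line.

For some $k$, this loop has level $k$ with positive probability. In the corridor, $h-2\pi\chi k$ and $h$ have equivalent laws. Hence level $0$ also occurs with positive probability. ∎

## 4 The Intensity of Closed Flow Lines

### 4.1 Annuli

For $\tau>0$ and $u\in\mathbb R$, define
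$$Z(\tau,u)=\mathsf D(\tau)^{-3\chi^2}e^{-u^2/(2\tau)},\qquad
W_A^{a,b}(\eta)=\frac{Z\big(\tau(A_\eta^-),-\lambda'-a\big)\,Z\big(\tau(A^+_\eta),b-\lambda'\big)}{Z\big(\tau(A),b-a\big)}.$$

**Theorem 4.1.** *There is a constant $C_\kappa\in(0,\infty)$ such that, for every annulus $A$ and all $a,b\in\mathbb R$,*
$$I_A^{a,b}(d\eta)=C_\kappa\,W_A^{a,b}(\eta)\,\mu_A(d\eta).$$

**Remark 4.2.** Together with Proposition 3.4, the theorem says that two procedures give the same measure on pairs $(h|_{A\setminus\eta},\eta)$.

1. Sample $h$ from $P_A^{a,b}$, and pick $\eta$ from the counting measure on its closed flow lines of level $0$.
2. Sample $\eta$ from $C_\kappa W_A^{a,b}\mu_A$, and add $\mathfrak f_{A,\eta}^{a,b}$ to independent zero-boundary GFFs on its two sides.

The main step of the proof is a restriction formula.

**Lemma 4.3.** *Let $A$ and $A'$ be analytic annuli with $\overline{A'}\subset A$, and let $a,b,a',b'\in\mathbb R$. On loops in $A'$,*
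$$\frac{I_{A'}^{a',b'}(d\eta)}{W_{A'}^{a',b'}(\eta)}=e^{\frac c2\Lambda_A(\eta,A\setminus A')}\,\frac{I_A^{a,b}(d\eta)}{W_A^{a,b}(\eta)}.$$

*Proof.* Put $K=A\setminus A'$, and write
$$f=f_A^{a,b},\qquad f'=f_{A'}^{a',b'},\qquad \mathfrak f=\mathfrak f^{a,b}_{A,\eta},\qquad \mathfrak f'=\mathfrak f_{A',\eta}^{a',b'}.$$
Extend $f'$ smoothly to $K$ so that $f'=f$ on $\partial A$. Extend $\mathfrak f'$ to $K$ by the same function. By Section 2.1, $f'-f\in H_0^1(A)$ and $\mathfrak f'-\mathfrak f\in H_0^1(A\setminus\eta)$.

*Step 1.* Let $U\subset A'$ be a compact analytic annulus, and consider loops in its interior. By Lemma 2.3 with $\Omega=A$ and $S=U$, the density of $P_{A'}^{a',b'}$ with respect to $P_A^{a,b}$ on $U$ is
$$R(h)=\exp\Big(\tfrac12\Lambda_A(U,K)+\tfrac12\|f'-f\|^2-\tfrac12\mathcal E(h)\Big).$$
Closed flow lines and their levels are locally determined. So the density of $I_{A'}^{a',b'}$ with respect to $I_A^{a,b}$ is the conditional mean of $R(h)$ under $\mathcal M$, given $\eta$ and $k(\eta)=0$.

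By Proposition 3.4, under this conditioning $h$ is $\mathfrak f$ plus a zero-boundary GFF in $A\setminus\eta$. Apply Lemma 2.3 again, now with $\Omega=A\setminus\eta$, $S=U\setminus\eta$ and the functions $\mathfrak f,\mathfrak f'$. The set $\Omega\setminus S$ is unchanged and $\mathfrak f'=f'$ on $K$, so the same quantity $\mathcal E(h)$ appears. Hence
$$\exp\Big(\tfrac12\Lambda_{A\setminus\eta}(U,K)+\tfrac12\|\mathfrak f'-\mathfrak f\|^2-\tfrac12\mathcal E(h)\Big)$$
has conditional mean $1$. Since $\Lambda_A(U,K)-\Lambda_{A\setminus\eta}(U,K)=\Lambda_A(\eta,K)$, we obtain
$$\frac{dI_{A'}^{a',b'}}{dI_A^{a,b}}(\eta)=\exp\Big(\tfrac12\Lambda_A(\eta,K)+\tfrac12\|f'-f\|^2-\tfrac12\|\mathfrak f'-\mathfrak f\|^2\Big).\tag{4.1}$$

It now suffices to prove, for every loop $\eta\subset A'$, the deterministic identity
$$\tfrac12\|f'-f\|^2-\tfrac12\|\mathfrak f'-\mathfrak f\|^2=\log\frac{W_{A'}^{a',b'}(\eta)}{W_A^{a,b}(\eta)}-3\chi^2\Lambda_A(\eta,K).\tag{4.2}$$
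Indeed, (4.1) and (4.2) give the lemma, because $\frac12-3\chi^2=\frac c2$.

*Step 2.* Suppose that $\eta$ is analytic, so that all the energies below are finite. A harmonic function is orthogonal to $H_0^1$. Therefore
$$\|f'-f\|^2=\|f'\|^2-\|f\|^2,\qquad\|\mathfrak f'-\mathfrak f\|^2=\|\mathfrak f'\|^2-\|\mathfrak f\|^2 .$$
The contributions of $K$ cancel in (4.2). Its left side is thus a signed sum of six terms $-\frac12\|f_G^{u,v}\|^2$. The annuli $G=A'^-_\eta,A'^+_\eta,A$ have a plus sign, and $G=A^-_\eta,A^+_\eta,A'$ have a minus sign.

Let $\psi=\varphi_G^{-1}$. By the Cauchy–Riemann equations, $(\operatorname{Re}\varphi_G,\arg\varphi_G')_\nabla$ is a multiple of the integral of the vertical derivative of $\log|\psi'|$. This integral vanishes by periodicity. Hence, by (2.6),
$$-\tfrac12\|f_G^{u,v}\|^2=-\frac{(v-u)^2}{2\tau(G)}-\frac{\chi^2}2\|\arg\varphi_G'\|^2=\log Z(\tau(G),v-u)+3\chi^2\log(\pi\det G).$$
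In the signed sum, the terms $\log Z$ give $\log(W_{A'}^{a',b'}/W_A^{a,b})$. By (2.5), the determinants give $-3\chi^2\Lambda_A(\eta,K)$. This proves (4.2) for analytic $\eta$.

*Step 3.* For a general loop $\eta$, take analytic loops $\eta_n\to\eta$ uniformly, for instance level lines of $\operatorname{Re}\varphi_{A^-_\eta}$. The annuli on the two sides converge in the Carathéodory sense, so their moduli converge. By reflection, their uniformizing maps converge with all derivatives up to the fixed analytic boundaries.

By Green's formula, $\|\mathfrak f'-\mathfrak f\|^2$ is the energy on $K$ plus a boundary integral over $\partial A'$. So it converges as well.

Finally, almost every Brownian loop that meets $\eta$ visits both sides of $\eta$, and so meets $\eta_n$ for large $n$. By dominated convergence, $\Lambda_A(\eta_n,K)\to\Lambda_A(\eta,K)$. Thus (4.2) holds for $\eta$. ∎

*Proof of Theorem 4.1.* For an analytic annulus $A$, put $\nu_A=I_A^{a,b}/W_A^{a,b}$. By Lemma 4.3, $\nu_A$ does not depend on $(a,b)$. The measures $\nu_A$ are conformally invariant, since both $I$ and $W$ are.

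Any two analytic annuli lie in a common straight one. So by Lemma 4.3 and (2.2), there is a measure $m$ on loops such that
$$\nu_A=\mathbf 1_{\eta\subset A}\,e^{\frac c2\Lambda^*(\eta,A^c)}\,m$$
for every analytic annulus $A$. By Lemma 3.5, $m\ne0$.

On the loops in a compact annulus $U\subset A$, the weight $W_A^{a,b}$ is bounded below, and $\Lambda^*(\eta,A^c)$ is bounded by (2.3). So Lemma 3.3 shows that $m$ is locally finite.

Let $\Phi:D_1\to D_2$ be a conformal map as in Proposition 2.1. Consider an analytic annulus $A$ with closure in $D_1$, such that $\Phi(A)$ also separates $0$ from $\infty$. By (2.2), on loops in $A$,
$$m_{D_1}=e^{-\frac c2\Lambda_{D_1}(\eta,D_1\setminus A)}\,\nu_A .$$
The same formula holds for $D_2$ and $\Phi(A)$. Both factors on the right are conformally invariant, so $\Phi$ carries $m_{D_1}$ to $m_{D_2}$ on these loops. Countably many such annuli cover all the loops in question.

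Proposition 2.1 now gives $m=C_\kappa\mu$. This proves the theorem for analytic annuli. The general case follows by conformal invariance. ∎

**Corollary 4.4.** *Let $h$ have law $P_A^{a,b}$, and let $k_1,\dots,k_n\in\mathbb Z$. Consider the $n$-tuples $(\eta_1,\dots,\eta_n)$ of disjoint closed flow lines with these levels, ordered from left to right. Their intensity is*
$$C_\kappa^n\,\frac{\prod_{j=0}^nZ(\tau_j,b_j-a_j)}{Z(\tau(A),b-a)}\;\mu_A(d\eta_1)\,\mu_{A^+_{\eta_1}}(d\eta_2)\cdots\mu_{A^+_{\eta_{n-1}}}(d\eta_n).$$
*Here $\tau_0,\dots,\tau_n$ are the moduli of the components of $A\setminus\bigcup\eta_j$, from left to right. The boundary values are $a_0=a$, $b_n=b$, and, for $1\le j\le n$, $b_{j-1}=2\pi\chi k_j-\lambda'$ and $a_j=2\pi\chi k_j+\lambda'$.*

*Proof.* Given $\eta_1$ and its level, the field in $A^+_{\eta_1}$ has law $P^{a_1,b}_{A^+_{\eta_1}}$ by Proposition 3.4. By locality, its closed flow lines are those of $h$ to the right of $\eta_1$. Apply Theorem 4.1 and induction. The weights telescope. ∎

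### 4.2 The whole plane

For a loop $\eta$, viewed in the $z$-plane, let $e^{r_0}$ be its conformal radius seen from $0$, and let $e^{r_\infty}$ be its logarithmic capacity. Its *electrical thickness* is $\vartheta(\eta)=r_\infty-r_0\ge0$.

Let $h$ be a whole-plane GFF modulo $2\pi\chi$, viewed on $\mathcal C$. In the coordinate $z$, the field $h+\beta\operatorname{Re}w$ becomes $h+\chi\arg z+\beta\log|z|$. This is the conical singularity $\alpha=-\chi$, together with a spiraling term.

**Theorem 4.5.** *There is a constant $C'_\kappa\in(0,\infty)$ such that, for every $\beta\in\mathbb R$, the intensity of the closed flow lines of $h+\beta\operatorname{Re}w$ is*
$$C_\kappa'\,e^{2\lambda'\beta}\,e^{-(\chi^2+\beta^2)\vartheta(\eta)/2}\,\mu(d\eta).$$
*Given such a loop, the field on its two sides is, modulo $2\pi\chi$, a zero-boundary GFF plus*
$$\pm\lambda'+\beta\operatorname{Re}\varphi^\pm-\chi\arg(\varphi^\pm)'.$$
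*Here $\varphi^+$ and $\varphi^-$ map the right and left sides conformally onto $\{\pm\operatorname{Re}w>0\}$. Almost surely, closed flow lines accumulate at both ends of $\mathcal C$.*

*Proof.* Let $h_0$ be the whole-plane GFF with average $0$ on the circle $\operatorname{Re}w=0$. Let $P_\infty$ be the infinite measure describing $h_0+\beta\operatorname{Re}w+t$, where $t$ has Lebesgue measure on $\mathbb R$. Levels are locally determined, so they are defined under $P_\infty$. Let $I_\infty$ be the intensity of the closed flow lines of level $0$.

Adding $2\pi\chi$ raises all levels by one. Hence $I_\infty$ is $2\pi\chi$ times the intensity in the statement. By Lemmas 3.3 and 3.5, it is locally finite and nonzero.

Let $A_T=\{|\operatorname{Re}w|<T\}$ and $P_T=P_{A_T}^{-\beta T,\beta T}$, and let $I_T$ be the corresponding intensity at level $0$. Fix a compact straight annulus $U$, and expand the field minus $\beta\operatorname{Re}w$ in Fourier modes.

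Under $P_\infty$, the zero mode is a Brownian motion started from Lebesgue measure, and the other modes are stationary Ornstein–Uhlenbeck processes. Under $P_T$, the same processes are pinned to $0$ at $\pm T$. So the density of $P_T$ with respect to $P_\infty$ on $U$ is
$$(1+o(1))\,(\pi T)^{-1/2}e^{-Q_T}.$$
The prefactor is deterministic. The term $Q_T$ is a nonnegative quadratic form in the boundary modes, and it decreases to $0$ as $T\to\infty$. By monotone convergence, $\sqrt{\pi T}\,I_T\to I_\infty$ on every measurable set of loops in the interior of $U$.

Uniformly for $\eta\subset U$, the two moduli are $T+r_0+o(1)$ and $T-r_\infty+o(1)$. Also, as $\tau\to\infty$,
$$\log Z(\tau,u)=-3\chi^2\log\tau+\frac{\chi^2\tau}2-\frac{u^2}{2\tau}+o(1).$$
Taking $u=\beta T-\lambda'$ on each side of $\eta$, and $u=2\beta T$ for $A_T$, we get
$$W_{A_T}^{-\beta T,\beta T}(\eta)=(1+o(1))\,(T/2)^{-3\chi^2}\,e^{2\lambda'\beta-(\chi^2+\beta^2)\vartheta(\eta)/2}.$$

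By (2.3), $\Lambda^*(\eta,A_T^c)$ differs by $o(1)$ from its value at the circle $\operatorname{Re}w=0$. So Theorem 4.1 gives, on loops in $U$,
$$\sqrt{\pi T}\,I_T=(1+o(1))\,\ell_T\,e^{2\lambda'\beta-(\chi^2+\beta^2)\vartheta/2}\,\mu,$$
where $\ell_T>0$ depends only on $T$ and $\kappa$. Since $I_\infty$ is locally finite and nonzero, $\ell_T$ converges to a limit in $(0,\infty)$. This proves the formula for the intensity.

The proof of Proposition 3.4 applies to $P_\infty$ and the loops of level $0$, whose measure is finite on $U$. Only Step 3 changes: we take $V$ to be a neighborhood of an end, and find that $\mathfrak h_\eta-\beta\operatorname{Re}w$ is bounded there. Together with (3.2), this gives the stated conditional law.

Finally, modulo $2\pi\chi$ the field is stationary and mixing under real translations. A closed flow line occurs in $U$ with positive probability. By the ergodic theorem, closed flow lines occur arbitrarily far in both directions. ∎

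Taking $\beta=0$ gives (1.1).

**Remark 4.6.** By scale invariance, $\mu$ is a product of $dr_0$ and a law for the shape of the loop. By [ACSW], under this law, for $s<1-\kappa/8$,
$$\mathbb E[e^{s\vartheta}]\ \text{ is proportional to }\ \frac{y}{\sin y},\qquad y=\pi\sqrt{(1-\kappa/4)^2+s\kappa/2}.$$
At $s=-(\chi^2+\beta^2)/2$ we have $y=2i\lambda'\beta$. So the expected number of closed flow lines per unit of $r_0$ is a constant multiple of
$$\frac{\beta}{1-e^{-4\lambda'\beta}},$$
with the value at $\beta=0$ defined by continuity. For $\beta>0$, this is $\beta$ times the expected number of upcrossings of $[-\lambda',\lambda']$ by a Brownian motion with drift $\beta$ started below $-\lambda'$.

**Remark 4.7.** The map $w\mapsto-w$ turns $h$ into $h(-\,\cdot)-\pi\chi$ and reverses the direction of loops. So clockwise closed flow lines obey the same formulas, with $\beta$ replaced by $-\beta$ in Theorem 4.5. The constants $C_\kappa$ and $C_\kappa'$ depend on the normalization of $\mu$, and we have not computed them. We do not treat counterflow lines or the range $\kappa>4$.

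## References

[AB] J. Aru and P. Bordereau. SLE and its partition function in multiply connected domains via the Gaussian free field and restriction measures. arXiv:2405.20148.

[ACSW] M. Ang, G. Cai, X. Sun and B. Wu. SLE loop measure and Liouville quantum gravity. arXiv:2409.16547.

[AHS] M. Ang, N. Holden and X. Sun. The SLE loop via conformal welding of quantum disks. *Electron. J. Probab.* 28, 2023.

[ALS] J. Aru, T. Lupu and A. Sepúlveda. Extremal distance and conformal radius of a CLE$_4$ loop. *Ann. Probab.* 50, 2022.

[ASW] J. Aru, A. Sepúlveda and W. Werner. On bounded-type thin local sets of the two-dimensional Gaussian free field. *J. Inst. Math. Jussieu* 18, 2019.

[BD] S. Benoist and J. Dubédat. An SLE$_2$ loop measure. *Ann. Inst. Henri Poincaré Probab. Stat.* 52, 2016.

[BJ] G. Baverez and A. Jego. The CFT of SLE loop measures and the Kontsevich–Suhov conjecture. arXiv:2407.09080.

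[Dub] J. Dubédat. SLE and the free field: partition functions and couplings. *J. Amer. Math. Soc.* 22, 2009.

[FL] L. Field and G. Lawler. Reversed radial SLE and the Brownian loop measure. *J. Stat. Phys.* 150, 2013.

[GHM] E. Gwynne, N. Holden and J. Miller. An almost sure KPZ relation for SLE and Brownian motion. *Ann. Probab.* 48, 2020.

[HBB] C. Hagendorf, D. Bernard and M. Bauer. The Gaussian free field and SLE$_4$ on doubly connected domains. *J. Stat. Phys.* 140, 2010.

[IK] K. Izyurov and K. Kytölä. Hadamard's formula and couplings of SLEs with free field. *Probab. Theory Related Fields* 155, 2013.

[KS] M. Kontsevich and Y. Suhov. On Malliavin measures, SLE, and CFT. *Proc. Steklov Inst. Math.* 258, 2007.

[KW] A. Kemppainen and W. Werner. The nested simple conformal loop ensembles in the Riemann sphere. *Probab. Theory Related Fields* 165, 2016.

[LW] G. Lawler and W. Werner. The Brownian loop soup. *Probab. Theory Related Fields* 128, 2004.

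[MS1] J. Miller and S. Sheffield. Imaginary geometry I: interacting SLEs. *Probab. Theory Related Fields* 164, 2016.

[MS4] J. Miller and S. Sheffield. Imaginary geometry IV: interior rays, whole-plane reversibility, and space-filling trees. *Probab. Theory Related Fields* 169, 2017.

[OPS] B. Osgood, R. Phillips and P. Sarnak. Extremals of determinants of Laplacians. *J. Funct. Anal.* 80, 1988.

[Sch] O. Schramm. Scaling limits of loop-erased random walks and uniform spanning trees. *Israel J. Math.* 118, 2000.

[VW] F. Viklund and Y. Wang. Interplay between Loewner and Dirichlet energies via conformal welding and flow-lines. *Geom. Funct. Anal.* 30, 2020.

[Wer] W. Werner. The conformally invariant measure on self-avoiding loops. *J. Amer. Math. Soc.* 21, 2008.

[Zha] D. Zhan. SLE loop measures. *Probab. Theory Related Fields* 179, 2021.
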